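\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\m}{{\bf m}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qend}{\hfill$\square$}
\begin{document}

\title{Proof of the violation of dynamical scaling in phase ordering with
topological textures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-dimensional lattice O(3) sigma model, quenched to zero
temperature from independent random spins, violates dynamical scaling.
Textures are free to unwind, and nothing is assumed about the late-time state.
The correlation function of the energy density cannot approach, at any
power-law rate, a scaling form with length $t^{1/2}$ and a H\"older continuous
scaling function. For every $n>2$, the decay exponent of the $n$th moment of
the energy density is at most $\max\{3-1/(n-1),\,n/2\}$, strictly below the
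scaling value $n$. No power-law length describes both these moments and the
fluctuations of the topological charge. The proofs rest on an alternative:
either configurations on the verge of unwinding keep occurring at a power-law
rate, or the charge fluctuations freeze and the decay exponent of the energy is
at most $1/2$.
\end{abstract}
\maketitle

After a quench into an ordered phase, correlations usually depend on time
through a single length, which grows as $t^{1/2}$ if the order parameter is not
conserved \cite{Bray}. Systems with topological textures are a notable
exception. In the one-dimensional O(2) model, Rutenberg and Bray \cite{RB}
derived two lengths, $t^{1/2}$ and $t^{1/4}$. In the two-dimensional O(3) model
the evidence has been numerical. Bray and Humayun \cite{BH} and Toyoki
\cite{Toyoki} measured growth exponents below $1/2$. Zapotocky and Zakrzewski
\cite{ZZ} and Rutenberg \cite{Rut} found several growing lengths, and
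correlation functions that do not collapse onto one curve. Reference \cite{ZZ}
also separated the unwinding of single textures from the annihilation of
opposite charges, and found them comparably important at late times.
Rutenberg, Zakrzewski and Zapotocky \cite{RZZ} later observed multiscaling in
the moments of the charge density. Simulations cannot rule out a slow crossover
to ordinary scaling, and we know of no earlier proof that the violation
persists in this model. Here we give one, for the infinite lattice and with
both decay processes present. Theorem 1 shows what must happen if unwinding
dies out. Theorems 2 and 3, which have no hypotheses, then establish the
violation for the moments and for the correlation function of the energy
density.

The spins $\m_x$, $x\in\Z^2$, are three-component unit vectors obeying
\begin{equation}
\dot\m_x=\Delta\m_x+g_x\m_x ,\qquad
g_x=-\m_x\cdot\Delta\m_x=\tfrac12\sum_yJ_{xy}|\m_x-\m_y|^2 .
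\label{dyn}
\end{equation}
Here $\Delta f_x=\sum_yJ_{xy}(f_y-f_x)$, with $J_{xy}=1$ for nearest
neighbours, $J_{xy}=J'\in[0,1]$ for diagonal neighbours, and $J_{xy}=0$
otherwise. Up to the unit of time, this covers the five-point and the
nine-point Laplacian. The quantity $g_x$ is proportional to the energy density,
and we have $g_x\le16$ and $|\dot\m_x|\le8$. Picard iteration in the supremum
norm gives a unique solution for all times. The evolution commutes with lattice
translations and with the action of O(3) on the spins.

By a {\it quench} we mean a solution whose initial spins are independent and
uniform on the sphere. When several quenches are considered together, they may
depend on each other in any way. Brackets denote the average over initial
conditions, and translation invariance gives
\begin{equation}
\frac{d}{dt}\langle g\rangle=-2\langle|\dot\m|^2\rangle .
\label{diss}
\end{equation}
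We write $|x|$ for the maximum norm and put $B_L=\{x\in\Z^2:|x|\le L\}$ for
real $L$. The positive constants $c$ and $C$ may change from line to line, but
do not depend on $t$ or $L$.

We next recall how textures are counted. In the continuum a texture covers the
spin sphere once, and its energy is independent of its size \cite{BP}. On the
lattice we use the charge of Berg and L\"uscher \cite{BL}. Cut every plaquette
along its rising diagonal. To a triangle carrying the spins
${\bf a},{\bf b},{\bf c}$ in anticlockwise order, assign the number
\begin{equation}
Z=1+{\bf a}\cdot{\bf b}+{\bf b}\cdot{\bf c}+{\bf c}\cdot{\bf a}
+i\,{\bf a}\cdot({\bf b}\times{\bf c})
=4(\psi_a^\dagger\psi_b)(\psi_b^\dagger\psi_c)(\psi_c^\dagger\psi_a),
\label{Z}
\end{equation}
where $\psi_a\in\mathbb C^2$ is a unit spinor pointing along ${\bf a}$. The
charge of the triangle is ${\rm Arg}\,Z/2\pi$, with
${\rm Arg}\,Z\in(-\pi,\pi]$ and ${\rm Arg}\,0=0$. Let $q_x$ be the charge of the
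plaquette with lower left corner $x$, and let $Q_A=\sum_{x\in A}q_x$.

If the spin differences across both nearest-neighbour bonds of a triangle are
at most 1, then ${\rm Re}\,Z\ge1$, and $|{\rm Im}\,Z|$ is at most the product
of these differences. Since $|q_x|\le1$ in all cases,
\begin{equation}
\langle|q|\rangle\le C\langle g\rangle .
\label{qg}
\end{equation}

The charge of a triangle can jump only when $Z$ meets the cut $(-\infty,0]$,
and this is how a texture unwinds. Fix any $\epsilon\in(0,\frac12]$. We call a
triangle {\it critical} if $Z$ is within distance $\epsilon$ of the cut, and
{\it regular} if the distance exceeds $\epsilon/2$. If the spins of a
noncritical triangle are moved by a sufficiently small amount $\delta$, it
remains regular and its charge changes by at most $C\delta$.

\begin{lemma}
Let $A$ be a square of sites, and let $\partial A$ be the loop of bonds
surrounding its plaquettes. Consider configurations in which all triangles of
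these plaquettes are regular.

(a) If two of them differ by at most $\delta$ at each site of $\partial A$, the
difference of their charges $Q_A$ is within $C|\partial A|\delta$ of an
integer.

(b) Along a solution,
$|\dot Q_A|\le C\sum_{(xy)\in\partial A}|\m_x-\m_y|\,(|\dot\m_x|+|\dot\m_y|)$.

(c) Suppose that $A$ has $N\times N$ sites and that the configuration is
twisted, meaning that for all $x$
\begin{equation}
\m_{x+(N,0)}={\rm diag}(1,-1,-1)\,\m_x,\qquad
\m_{x+(0,N)}={\rm diag}(-1,1,-1)\,\m_x .
\label{twist}
\end{equation}
Then $Q_A\in\Z+\frac12$.
\end{lemma}

{\it Proof.} Multiply the phases of (\ref{Z}) over all triangles. The interior
edges cancel, leaving
\begin{equation}
e^{2\pi iQ_A}=\prod_{(xy)\in\partial A}
\frac{\psi_x^\dagger\psi_y}{|\psi_x^\dagger\psi_y|},
\label{stokes}
\end{equation}
where $|\psi_x^\dagger\psi_y|\ge\epsilon/8$ by regularity. Spins within
$\delta$ of each other have spinors within $C\delta$ of each other, which gives
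(a).

For (b), choose phases so that $\psi_x^\dagger\dot\psi_x=0$. Then
$|\dot\psi_x|=|\dot\m_x|/2$, and the component of $\psi_y$ orthogonal to
$\psi_x$ has length $|\m_x-\m_y|/2$. Now differentiate (\ref{stokes}).

For (c), the two rotations in (\ref{twist}) act on spinors as the Pauli
matrices $\sigma_1$ and $\sigma_2$. Take the spinors on the right side of the
loop to be $\sigma_1$ times those on the left, and those on the top to be
$\sigma_2$ times those on the bottom. At the upper right corner these
prescriptions differ by a sign, because
$\sigma_1\sigma_2=-\sigma_2\sigma_1$. Opposite sides of the loop cancel apart
from this sign, so (\ref{stokes}) equals $-1$. \qend

Part (c) is the known fractional charge produced by a 't~Hooft twist
\cite{tHooft,Hayashi}. We shall use it to constrain the untwisted system, in
the spirit of arguments of Lieb--Schultz--Mattis type \cite{YO}.

We now turn to the competition between annihilation and unwinding. Given an
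exponent $z>0$, put $t_L=L^z$ and consider the following two properties. Each
is required to hold for large $L$ with probability at least $1-CL^{-\gamma}$,
for some fixed $C$ and $\gamma>0$.
\begin{itemize}
\item[(S)] {\it Slow spreading.} If two quenches have the same initial spins in
$B_L$, they differ by at most $L^{-10}$ at all sites of $B_{L/2}$ and all times
$t\le t_L$.
\item[(U)] {\it End of unwinding.} No triangle in $B_L$ is critical at any time
$t\ge t_L$.
\end{itemize}
Together they say that a box sees its last unwinding before its centre feels
the outside. We measure charge fluctuations by
$\chi(t)=\sup_A\langle Q_A(t)^2\rangle/|A|$, where $A$ runs over squares. Since
$\chi\le\sum_x|\langle q_0q_x\rangle|$, scaling of the charge correlations with
a length $\ell(t)$ and integrable tails would give $\chi=O(\ell^{-2})$. We also
define the decay exponents
\[
\zeta_n=\liminf_{t\to\infty}\frac{-\ln\langle g^n\rangle}{\ln t}.
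\]
Ordinary scaling predicts $\zeta_n=n$.

\begin{theorem}
If (S) and (U) hold with the same $z$, then
\begin{equation}
\chi(t)\ge e^{-C(\ln\ln t)^2}\ \ \hbox{for all large }t,
\qquad\hbox{and}\qquad\zeta_1\le\tfrac12 .
\label{frozen}
\end{equation}
\end{theorem}

{\it Proof.} Let $\m$ be a quench, and obtain a second quench $\m'$ by
redrawing the initial spins in $B_L$ independently. We study the resulting
change of charge,
\[
D_L(t)=Q_{B_{3L}}[\m(t)]-Q_{B_{3L}}[\m'(t)] .
\]
We first show that it is nonzero with a fixed probability, however much
unwinding took place before $t_L$. We then amplify it from scale to scale.

We may assume $\gamma\le1$. Put $\eta=\gamma/4$. We write $\m\simeq\m'$ on $A$
if the two fields differ there by $O(L^{-10})$ at time $t_L$. Any finite set
$A$ is covered by at most $C(1+{\rm diam}\,A/L)^2$ translates of $B_{L/2}$
centred in $A$. Applying (S) to these boxes shows that equal initial spins on
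$A+B_L$ imply $\m\simeq\m'$ on $A$. Steps (i) and (ii) below use (S) and (U) on
$O(L^{2\eta})$ boxes in total. All comparisons made in them therefore hold
outside an event of probability $O(L^{-\gamma/2})$.

(i) We claim that for all large $L$
\begin{equation}
\Prob\big(|D_L(t_L)|\ge\tfrac12\big)\ge\tfrac1{250}.
\label{seed}
\end{equation}
Let $N=10(2\lfloor L\rfloor+1)$, and divide an $N\times N$ square into tiles
$T_1,\dots,T_{100}$, each a translate of $B_L$. Draw independent uniform spins
in this square and extend them by (\ref{twist}) to a field $\tau$ on $\Z^2$.
The spins of $\tau$ in {\it any} $N\times N$ square are again independent and
uniform.

For each $j$, run the quench that starts from $\tau$ on $T_j+B_L$ and from
fresh independent spins elsewhere. Let $\sigma$ equal this quench on $T_j$ at
time $t_L$, and extend $\sigma$ by (\ref{twist}). By the symmetries of
(\ref{dyn}), on every periodic image $T$ of a tile, $\sigma$ is also the value
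of a quench that starts from $\tau$ on $T+B_L$. Applying (S) tile by tile, we
obtain, for sets $A$ of diameter $O(L)$,
\begin{equation}
\sigma\simeq\m\ \hbox{on }A\quad
\hbox{if the quench $\m$ starts from $\tau$ on }A+B_L .
\label{patch}
\end{equation}

Taking $A=T_j+B_1$ and using (U), we see that with probability $1-o(1)$ all
triangles of $\sigma$ are regular. In that case let ${\cal Q}$ be the charge of
$\sigma$ in an $N\times N$ square; it is the same for all such squares.
Otherwise put ${\cal Q}=0$. By Lemma 1(c), ${\cal Q}\in\Z+\frac12$ with
probability $1-o(1)$. Reversing all the random spins reverses $\sigma$ and
conjugates every $Z$, so the law of ${\cal Q}$ is symmetric about zero.

Now let $\tau^0=\tau$, and obtain $\tau^k$ from $\tau^{k-1}$ by redrawing the
spins in $T_k$ and updating their images. Construct $\sigma^k$ and
${\cal Q}^k$ as above, with new fresh spins each time. The variables
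${\cal Q}^0$ and ${\cal Q}^{100}$ are independent, so they have opposite signs
with probability $\frac12-o(1)$. Hence, for some $k$, we have
$|{\cal Q}^k-{\cal Q}^{k-1}|\ge1$ with probability at least
$\frac1{200}-o(1)$.

Choose the origin so that $T_k=B_L$. Let $\m$ and $\m'$ start from
$\tau^{k-1}$ and $\tau^k$ on $B_{5L}$, and from common fresh spins outside.
This pair has the law used to define $D_L$. By (\ref{patch}),
$\sigma^{k-1}\simeq\m$ and $\sigma^k\simeq\m'$ on $B_{3L+1}$. By (S),
$\sigma^{k-1}\simeq\sigma^k$ on the remaining plaquettes of an $N\times N$
square centred at the origin. Thus
${\cal Q}^{k-1}-{\cal Q}^k=D_L(t_L)+O(L^{-8})$, which proves (\ref{seed}).

(ii) Let $L$ be large and put $L'=L^{1+\eta}$. Suppose that
$\Prob(|D_L(t_L)|\ge h)\ge p$, with $h\ge\frac12$ and $p\ge L^{-\gamma/4}$. We
claim that
\begin{equation}
\Prob\big(|D_{L'}(t_{L'})|\ge c_0\sqrt p\;hL'/L\big)\ge p/32 ,
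\label{step}
\end{equation}
where $c_0>0$ does not depend on $L$, $h$ or $p$.

Consider the blocks $x_i+B_L\subset B_{L'}$ with centres
$x_i\in10\lceil L\rceil\Z^2$. Their number $K$ lies between two constant
multiples of $(L'/L)^2$. Take a random initial configuration $\omega$, and for
each block take two further independent samples $\xi_i$ and $\xi_i'$ of its
spins. Let $\m$ start from $\omega$ with every block replaced by its $\xi_i$,
and let $\m^i$ start from $\omega$ with only block $i$ so replaced. Define
$\m'$ and $\m'^i$ in the same way from the $\xi_i'$. Put
\[
X_i=Q_{x_i+B_{3L}}[\m^i(t_L)]-Q_{x_i+B_{3L}}[\m'^i(t_L)] .
\]
By (S), $\m\simeq\m^i$ and $\m'\simeq\m'^i$ on $x_i+B_{3L+1}$. Also
$\m\simeq\m'$ at the sites of $B_{3L'+1}$ farther than $2L$ from every $x_i$.
By (U), neither $\m(t_L)$ nor $\m'(t_L)$ has a critical triangle in
$B_{3L'+1}$. Therefore
\begin{equation}
Q_{B_{3L'}}[\m(t_L)]-Q_{B_{3L'}}[\m'(t_L)]=\sum_iX_i+o(1).
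\label{add}
\end{equation}

Each $X_i$ has the law of $D_L(t_L)$. The number of indices with $|X_i|\ge h$
is at most $K$ and has mean at least $pK$. It is therefore at least $pK/2$ with
probability at least $p/2$. Given $\omega$, the $X_i$ are independent and
symmetric. If we condition also on their absolute values, $S=\sum_iX_i$ becomes
a sum with independent fair signs, so that
$\langle S^4\rangle\le3\langle S^2\rangle^2$. The Paley--Zygmund inequality
then gives $S^2\ge\frac14\sum_iX_i^2$ with conditional probability at least
$3/16$. Hence
\[
\Prob\Big(|S|\ge\tfrac h2\sqrt{pK/2}\Big)\ge3p/32 .
\]

Let $\m''$ start from $\omega$ with all spins in $B_{L'}$ redrawn. The pairs
$(\m,\m'')$ and $(\m',\m'')$ each give a copy of $D_{L'}(t_L)$, and the left
side of (\ref{add}) is the difference of these copies. It follows that
\begin{equation}
\Prob\Big(|D_{L'}(t_L)|\ge\tfrac h4\sqrt{pK/2}-1\Big)
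\ge\frac{3p}{64}-O(L^{-\gamma/2}).
\label{early}
\end{equation}

It remains to pass from time $t_L$ to time $t_{L'}$. By (U) at scale $L$, the
two quenches defining $D_{L'}$ have no critical triangle in $B_{3L'+1}$ from
time $t_L$ on. So $D_{L'}(t)$ is continuous for $t\ge t_L$. By (S) at scale
$L'$, they differ by at most $L'^{-10}$ on $\partial B_{3L'}$ until time
$t_{L'}$. Lemma 1(a) keeps $D_{L'}(t)$ within $o(1)$ of the integers throughout
$[t_L,t_{L'}]$, so it changes by only $o(1)$. Since
$h\sqrt{pK}\ge cL^{\gamma/8}$ and $p\ge L^{-\gamma/4}$, the error terms in
(\ref{early}) are negligible, and (\ref{step}) follows.

(iii) We iterate, with
\[
L_{j+1}=L_j^{1+\eta},\qquad p_j=\frac{32^{-j}}{250},\qquad h_0=\tfrac12,\qquad
h_{j+1}=c_0\sqrt{p_j}\;h_jL_{j+1}/L_j .
\]
Suppose that $L_0$ is at least a sufficiently large constant $L_*$. Then
$p_j\ge L_j^{-\gamma/4}$ and $h_{j+1}\ge h_j$ for all $j$, so (\ref{seed}) and
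(\ref{step}) give $\Prob(|D_{L_j}(t_{L_j})|\ge h_j)\ge p_j$.

Every large $L$ equals $L_j$ for some $L_0\in[L_*,L_*^{1+\eta})$ and
$j=O(\ln\ln L)$, and then $h_j\ge Le^{-Cj^2}$. As $D_L$ is the difference of
two copies of $Q_{B_{3L}}$, we obtain
\begin{equation}
\Prob\Big(|Q_{B_{3L}}(t_L)|\ge Le^{-C(\ln\ln L)^2}\Big)\ge(\ln L)^{-C}.
\label{big}
\end{equation}
This proves the bound on $\chi$.

(iv) Suppose that $\zeta_1>\frac12$, so that $\langle g\rangle\le Ct^{-\alpha}$
with $\alpha>\frac12$. By (\ref{diss}) and the Cauchy--Schwarz inequality, for
any nearest-neighbour bond,
\[
\int_s^{2s}\big\langle|\m_x-\m_y|\,|\dot\m_x|\big\rangle\,dt
\le Cs^{1/2}\langle g(s)\rangle\le Cs^{1/2-\alpha}.
\]
Let ${\cal E}$ be the event that $B_{3L+1}$ has no critical triangle from time
$t_L$ on. Integrate Lemma 1(b) from $t_L$ to $T$, sum over dyadic time
intervals, and use (\ref{qg}) at time $T$. The result is
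\[
\big\langle|Q_{B_{3L}}(t_L)|\,1_{\cal E}\big\rangle
\le CL\,t_L^{1/2-\alpha}+CL^2T^{-\alpha}.
\]
As $T\to\infty$, the right side tends to $CL^{1-z(\alpha-1/2)}$. By (\ref{big})
and (U), the left side is at least $L^{1-o(1)}$. This is a contradiction. \qend

The idea that square-root charge fluctuations slow down annihilation is due to
Toussaint and Wilczek \cite{TW}. Step (iv) combines it with the dissipation
estimate of Kohn and Otto \cite{KO}, and with a boundary-flux count of the kind
used for planar Poisson matchings \cite{HPPS}. Steps (i)--(iii) are needed
because the lattice dynamics does not conserve charge, so the initial
fluctuations might have been erased.

We next show that scaling would itself imply (S) and (U). Let $Y_L(t)$ be the
least $\lambda\ge0$ for which $\sum_{x\in B_L}(g_x-\lambda)_+^2\le\lambda$. It
is at most 16 and is nondecreasing in $L$. Moreover, $Y_L>\lambda$ exactly when
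this sum exceeds $\lambda$.

\begin{lemma}
(a) Property (S) holds for every $z<1$.

(b) Let $n>2$ and $3-\frac1{n-1}<\kappa\le n$. Suppose that
\begin{equation}
\Prob\big(Y_L(t)>\lambda\big)\le CL^2(1+t)^{-\kappa}\lambda^{1-n}
\qquad\hbox{whenever }\lambda>0,\ L^2\ge1+t .
\label{tail}
\end{equation}
Then (S) and (U) hold with a common $z$.
\end{lemma}

{\it Proof.} Write $\|\nabla F\|^2=\sum_{\{x,y\}}J_{xy}(F_x-F_y)^2$. For $F$ of
finite support, Ladyzhenskaya's inequality
$\|F\|_4^2\le C\|F\|_2\|\nabla F\|$ holds on the lattice. (Bound $F_x^2$ by the
total variation of $F^2$ along its row, and again along its column, then
multiply and sum.) Since $g\le Y_L+(g-Y_L)_+$, for $F$ supported in $B_L$ we
get
\begin{equation}
\sum_xg_xF_x^2\le Y_L\|F\|_2^2+Y_L^{1/2}\|F\|_4^2
\le\|\nabla F\|^2+CY_L\|F\|_2^2 .
\label{form}
\end{equation}

Take two quenches with the same initial spins in $B_L$, and put
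$u_x=|\m_x-\m_x'|\le2$. Since
$(\m-\m')\cdot\m=-(\m-\m')\cdot\m'=u^2/2$, Eq.~(\ref{dyn}) gives
\begin{equation}
\tfrac12\,\partial_t u^2\le u\Delta u+\tfrac12(g+g')u^2 .
\label{kato}
\end{equation}
We use an exponential weight, as in Davies' method for heat kernels
\cite{Davies}. Let $a(t)\in(0,1]$ and $R(t)$ be nonincreasing and locally
Lipschitz, with $R(0)=L$. Put
\[
\phi_x=e^{a(R-|x|)_+}-1,\qquad F=\phi u,\qquad W=\|F\|_2^2 .
\]
Then $F$ is supported in $B_L$, and $W(0)=0$.

For neighbouring sites, $|\phi_x-\phi_y|\le2a\min(1+\phi_x,1+\phi_y)$, and the
left side vanishes for all but $O(L^2)$ pairs. Summation by parts therefore
gives
\[
\sum_x\phi_x^2u_x\Delta u_x
=-\|\nabla F\|^2+\sum_{\{x,y\}}J_{xy}u_xu_y(\phi_x-\phi_y)^2
\le-\|\nabla F\|^2+Ca^2(W+L^2).
\]
Also $\phi\dot\phi\le a\dot R\,\phi^2$. Combining these facts with (\ref{form})
and (\ref{kato}), we find
\[
\tfrac12\dot W\le\big[a\dot R+C_1(a^2+Y_L+Y_L')\big]W+CL^2 .
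\]

Choose $\dot R=-C_1[a+(Y_L+Y_L')/a]$, so that $W\le CL^2t$. On the event
$R(t_L)\ge3L/4$ we then have, for $x\in B_{L/2}$ and $t\le t_L$,
\[
u_x(t)\le\frac{CL\,t_L^{1/2}}{e^{a(t_L)L/4}-1}.
\]
Thus (S) holds provided that $a(t_L)L$ grows as a positive power of $L$ and
that $\Prob(R(t_L)<3L/4)\le CL^{-\gamma}$. For (a), take $a=1$. Then
$R(t_L)\ge L-CL^z$, which suffices.

For (b), the condition on $\kappa$ allows us to choose $z$ with
\begin{equation}
\frac2{\kappa-1}<z<\frac{2n-4}{2n-2-\kappa}\le2 .
\label{window}
\end{equation}
Put $v=[L^2(1+t)^{-\kappa}]^{1/(2n-2)}$ and $a=\min(1,v)$. For large $L$ and
$t\le t_L$, (\ref{tail}) reads $\Prob(Y_L>\lambda)\le C(v^2/\lambda)^{n-1}$.
Since $n>2$ and $Y_L\le16$, this gives $\langle Y_L\rangle\le Ca^2$, and the
same holds for $Y_L'$. Hence
\[
\langle L-R(t_L)\rangle\le C\int_0^{t_L}v\,dt
\le CL^{[2+z(2n-2-\kappa)]/(2n-2)} .
\]
The exponent is less than 1 by (\ref{window}), so Markov's inequality gives the
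required probability. Furthermore,
$a(t_L)L\ge\min\{L,\,cL^{(2n-z\kappa)/(2n-2)}\}$ and $z\kappa<2n$. This proves
(S).

A critical triangle has a nearest-neighbour bond with $|\m_x-\m_y|>1$. Since
$|\dot\m|\le8$, this difference stays above $\frac12$ for a further time
$\frac1{32}$. During that time $g_x>\frac18$, and so $Y_L>\frac1{100}$. We
apply (\ref{tail}), enlarging $L$ to $(1+t)^{1/2}$ when necessary. As
$\kappa>2$, the probability that (U) fails is at most
\[
32\int_{t_L}^\infty\Prob\big(Y_L(t)>\tfrac1{100}\big)\,dt
\le C\int_{t_L}^\infty(L^2+t)\,t^{-\kappa}\,dt\le CL^{2-z(\kappa-1)} .
\]
This exponent is negative by (\ref{window}). \qend

Part (a) already constrains the importance of unwinding. Let $r(t)$ be the
probability that a given triangle is critical at some time after $t$. If
$r(t)=O(t^{-b})$, then (U) holds for every $z>2/b$. Suppose that the energy
exponent really exceeds $\frac12$, as does the value $0.64$ measured in
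Ref.~\cite{ZZ}. Then Theorem 1 forbids $r(t)=O(t^{-b})$ for every $b>2$,
however small $\epsilon$ is. If spreading is diffusive, in the sense that (S)
holds for all $z<2$, it forbids this for every $b>1$.

We can now bound the decay of the moments of the energy density.

\begin{theorem}
Either $\zeta_n\le3-\frac1{n-1}$ for all real $n>2$, or (\ref{frozen}) holds.
In both cases
\begin{equation}
\zeta_n\le\max\Big\{3-\frac1{n-1},\ \frac n2\Big\}<n
\qquad\hbox{for every }n>2 .
\label{multi}
\end{equation}
Moreover, there is no $\beta>0$ such that the length $\ell=t^\beta$ satisfies
both $\chi=O(\ell^{-2})$ and $\langle g^n\rangle=O(\ell^{-2n})$ for all $n$.
For $\beta>\frac14$ the condition on the moments alone is impossible.
\end{theorem}

{\it Proof.} Note that $n-3+\frac1{n-1}=\frac{(n-2)^2}{n-1}>0$. Suppose that
$\zeta_n>3-\frac1{n-1}$ for some $n>2$. Choose $\kappa$ strictly between
$3-\frac1{n-1}$ and $\min(\zeta_n,n)$, so that
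$\langle g^n\rangle\le C(1+t)^{-\kappa}$. Since
$(g-\lambda)_+^2\le\lambda^{2-n}g^n$, Markov's inequality gives (\ref{tail}).
Lemma 2 and Theorem 1 then give (\ref{frozen}). In that case
$\langle g^n\rangle\ge\langle g\rangle^n$ yields $\zeta_n\le n\zeta_1\le n/2$
for every $n>2$, which proves (\ref{multi}).

If all moments are $O(t^{-2n\beta})$, then $\zeta_n>3$ for large $n$, so
(\ref{frozen}) holds. This excludes $\chi=O(t^{-2\beta})$ and forces
$2\beta\le\zeta_1\le\frac12$. \qend

For example, $\zeta_3\le\frac52$ and $\zeta_4\le\frac83$, against the scaling
values 3 and 4. The two alternatives resemble the two regimes seen in
Ref.~\cite{RZZ} for the moments of $|q|$, which is proportional to $g$ inside
an ideal texture. With unwinding, the measured exponents saturate near $1.6$.
When a Skyrme term is added to prevent unwinding, the measured energy exponent
falls to $0.46$.

Finally we consider the correlation function of the energy density,
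$G(x,t)=\langle g_0(t)g_x(t)\rangle$. It is the counterpart of the correlation
of $|q|$ measured in Refs.~\cite{ZZ,Rut}. The next theorem says that its
central peak is either too high or too sharp for scaling to hold.

\begin{theorem}
Let $0<\mu\le2$ and $\ell=(1+t)^{1/2}$. There is no constant $C$ such that, for
all $x$ and $t$,
\begin{equation}
G(0,t)\le C\ell^{-4},\qquad G(0,t)-G(x,t)\le C\ell^{-4}(|x|/\ell)^\mu .
\label{G}
\end{equation}
The same is true for $\ell=(1+t)^\beta$ whenever $\beta_\mu<\beta\le\frac12$,
where
\[
\beta_\mu=\frac{3n-4}{2n(n-1)}<\frac12,\qquad n=2+\frac{\mu}{2+\mu}.
\]
In particular, the scaling form
\begin{equation}
G(x,t)=t^{-2}\big[f(x/\sqrt t)+O(t^{-\delta})\big]
\qquad\hbox{uniformly for }|x|\le\sqrt t
\label{scaling}
\end{equation}
fails for every $\delta>0$ and every $f$ that is H\"older continuous at the
origin.
\end{theorem}

{\it Proof.} Assume (\ref{G}). We verify (\ref{tail}) with the stated $n$ and
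with $\kappa=2n\beta$, which satisfies $3-\frac1{n-1}<\kappa\le n$. Put
$M=\lambda\ell^2$. The bound to be proved becomes
$\Prob(Y_L>\lambda)\le C(L/\ell)^2M^{1-n}$. Since $L\ge\ell$, it is trivial for
$M<1$.

For $M\ge1$, let $d=\ell M^{-1/(2+\mu)}\le L$, and let $\bar g_x$ be the
average of $g$ over $x+B_d$. The identity
$\langle(g_0-g_x)^2\rangle=2[G(0,t)-G(x,t)]$, Jensen's inequality and
$|B_d|\ge d^2$ give
\[
\langle(g-\bar g)^2\rangle\le C\ell^{-4}(d/\ell)^\mu,\qquad
\max_{x\in B_L}\bar g_x^2\le d^{-2}\sum_{x\in B_{2L}}g_x^2 .
\]
If $\bar g\le\lambda$ throughout $B_L$, then $(g-\lambda)_+\le|g-\bar g|$
there. Two applications of Markov's inequality therefore yield
\[
\Prob(Y_L>\lambda)\le CL^2\ell^{-4}
\Big[\frac1{d^2\lambda^2}+\frac{(d/\ell)^\mu}{\lambda}\Big]
=2C(L/\ell)^2M^{1-n}.
\]
By Lemma 2 and Theorem 1, $\zeta_1\le\frac12$. But
$\langle g\rangle\le G(0,t)^{1/2}\le C\ell^{-2}$ gives $\zeta_1\ge2\beta$, and
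$\beta>\beta_\mu\ge\frac7{15}$. This is a contradiction.

Lastly, (\ref{scaling}) implies (\ref{G}) with $\beta=\frac12$ and a small
$\mu$. For $1\le|x|\le\sqrt t$, the error satisfies
$t^{-\delta}\le(|x|/\sqrt t)^{2\delta}$. For $|x|\ge c\sqrt t$, the second
bound in (\ref{G}) follows from the first, because $G\ge0$. For bounded $t$
both bounds are trivial. \qend

Since $\beta_\mu<\frac12$, logarithmic corrections to the growth law cannot
restore (\ref{G}).

In conclusion, the failure of dynamical scaling seen in Refs.~\cite{ZZ,Rut} is
not a transient: it persists in the moments and in the correlation function of
the energy density. The half-integer charge of a twisted torus prevents the
early dynamics from erasing the charge fluctuations. These must then survive,
which slows the ordering, or be removed by unwinding, which keeps the lattice
scale relevant. Our exponents are lower limits, so the bounds on them assert
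slow decay along a sequence of times. We have not determined which alternative
of Theorem 2 occurs, although the simulations favour the first. In that case
our results leave open the value of $\zeta_1$, including the possibility
$\zeta_1=1$, and they do not address the spin-spin correlation function.

\begin{thebibliography}{99}
\bibitem{Bray} A.~J. Bray, Adv. Phys. {\bf 43}, 357 (1994).
\bibitem{RB} A.~D. Rutenberg and A.~J. Bray, Phys. Rev. Lett. {\bf 74}, 3836
(1995).
\bibitem{BH} A.~J. Bray and K.~Humayun, J. Phys. A {\bf 23}, 5897 (1990).
\bibitem{Toyoki} H.~Toyoki, Mod. Phys. Lett. B {\bf 7}, 397 (1993).
\bibitem{ZZ} M.~Zapotocky and W.~Zakrzewski, Phys. Rev. E {\bf 51}, R5189
(1995); cond-mat/9502005.
\bibitem{Rut} A.~D. Rutenberg, Phys. Rev. E {\bf 51}, R2715 (1995);
cond-mat/9501071.
\bibitem{RZZ} A.~D. Rutenberg, W.~J. Zakrzewski, and M.~Zapotocky, Europhys.
Lett. {\bf 39}, 49 (1997); cond-mat/9704214.
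\bibitem{BP} A.~A. Belavin and A.~M. Polyakov, JETP Lett. {\bf 22}, 245 (1975).
\bibitem{BL} B.~Berg and M.~L\"uscher, Nucl. Phys. B {\bf 190}, 412 (1981).
\bibitem{tHooft} G.~'t~Hooft, Nucl. Phys. B {\bf 153}, 141 (1979).
\bibitem{Hayashi} Y.~Hayashi {\it et al.}, ``Fractional instantons in 2d
$\mathbb CP^{N-1}$ model and 4d Yang-Mills theory with 't~Hooft twists,''
arXiv:2507.12802.
\bibitem{YO} Y.~Yao and M.~Oshikawa, Phys. Rev. Lett. {\bf 126}, 217201 (2021).
\bibitem{TW} D.~Toussaint and F.~Wilczek, J. Chem. Phys. {\bf 78}, 2642 (1983).
\bibitem{KO} R.~V. Kohn and F.~Otto, Commun. Math. Phys. {\bf 229}, 375 (2002).
\bibitem{HPPS} A.~E. Holroyd, R.~Pemantle, Y.~Peres, and O.~Schramm, Ann. Inst.
H. Poincar\'e Probab. Statist. {\bf 45}, 266 (2009).
\bibitem{Davies} E.~B. Davies, Amer. J. Math. {\bf 109}, 319 (1987).
\end{thebibliography}
\end{document}
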